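# The Matrix Davey–Stewartson System as a Global-in-Time Limit of the Matrix Kadomtsev–Petviashvili Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maccari derived a matrix system of Davey–Stewartson type from the matrix Kadomtsev–Petviashvili equation by a formal expansion in a small amplitude $\varepsilon$. We prove that this reduction is asymptotically exact. For every Schwartz envelope in the Hermitian case, and every small one in general, we construct global solutions of the starting equation which stay within $O(\varepsilon^2)$ of the modulated wave for all times. In Sobolev norms the error is $O(\varepsilon^{1/2}+\varepsilon^3|t|)$, so the approximation outlasts the modulation time $\varepsilon^{-2}$. The expansion holds to all orders, and no solution improves on the powers $\varepsilon^2$ and $\varepsilon^{1/2}$. The proof applies the reduction to the Marchenko equation.

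## 1 Introduction

Many integrable equations arise from one another as equations for the envelope of a weak, almost monochromatic wave. The Korteweg–de Vries (KdV) equation leads in this way to the nonlinear Schrödinger equation, and the Kadomtsev–Petviashvili (KP) equation to the Davey–Stewartson (DS) system. Zakharov and Kuznetsov [2] carried out this passage on the Lax pairs, and Calogero and Eckhaus [3] developed it as a general method. Maccari [1] applied it to the matrix KP equation and obtained a matrix DS system with a Lax pair.

These computations are formal. They do not show that any solution of the starting equation follows the envelope equation. For KdV this is known on the modulation time scale [4]. Hofbauer and Schneider [5] reach longer times by approximating the scattering data, an idea also used here. In $2+1$ dimensions there are residual bounds for water waves [6] and justification results for quadratic hyperbolic systems [7]. For KP-II the approximation was tested numerically in [8].

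We know of no error estimate for the passage from KP to DS, even in the scalar case. The equation of [1] is of KP-I type, which presents two obstacles. It has three-wave resonances, and its mean fields obey a hyperbolic equation for which boundary conditions must be chosen [9].

The starting equation, for $N\times N$ matrices, is
$$U_t+U_{xxx}-W_y+i\sqrt3\,[W,U]-3\{U,U_x\}=0,\qquad W_x=U_y. \tag{1.1}$$
By scaling we take the carrier wave vector to be $(1,\lambda)$, $\lambda\in\mathbb R$. The phase and the slow variables are
$$z=x+\lambda y+(1+\lambda^2)t,\quad \xi=\varepsilon\big(x+(3-\lambda^2)t\big),\quad \eta=\varepsilon(y+2\lambda t),\quad \tau=\varepsilon^2t .$$
The modulated wave is
$$U^\varepsilon_{\rm app}=\frac{\varepsilon}{\sqrt3}\big(\Psi e^{iz}+\Phi e^{-iz}\big).$$
With $L=-(3+\lambda^2)\partial_\xi^2+2\lambda\partial_\xi\partial_\eta-\partial_\eta^2$, the system of [1] is
$$\begin{aligned}
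&i\Psi_\tau+L\Psi-\lambda[\Psi,\Lambda]-[\Omega,\Psi]+\sqrt3\{\Lambda,\Psi\}-\{\Phi,\Psi^2\}=0,\\
&i\Phi_\tau-L\Phi-\lambda[\Phi,\Lambda]-[\Omega,\Phi]-\sqrt3\{\Lambda,\Phi\}+\{\Psi,\Phi^2\}=0,\\
&(3-\lambda^2)\Lambda_\xi+2\lambda\Lambda_\eta-\Omega_\eta-\sqrt3\{\Psi,\Phi\}_\xi+[\Psi,\Phi]_\eta+\lambda[\Phi,\Psi]_\xi=0,\qquad \Lambda_\eta=\Omega_\xi .
\end{aligned}\tag{1.2}$$
We use the characteristic variables and mean fields
$$u=\xi+(\lambda-\sqrt3)\eta,\qquad v=\xi+(\lambda+\sqrt3)\eta,$$
$$A=(\sqrt3+\lambda)\Lambda-\Omega-\Phi\Psi,\qquad B=(\sqrt3-\lambda)\Lambda+\Omega-\Psi\Phi,$$
and we require the mean fields to vanish upstream:
$$A\to0\quad(v\to-\infty),\qquad B\to0\quad(u\to-\infty). \tag{1.3}$$

Matrices carry the Frobenius norm. Initial envelopes $\Psi_0,\Phi_0$ in the Schwartz class $\mathcal S$ are called *admissible* in either of two cases:

- $\Phi_0=\Psi_0^*$, with no restriction on size (the Hermitian case);
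- both have norm at most $\sqrt3$ in $L^2(du\,dv)$.

Our main result, Proposition 3.1, is the following. For admissible data and $0<\varepsilon\le1$, equation (1.1) has a smooth global solution such that, for all $t\in\mathbb R$ and every derivative $\partial^\gamma$ in $x,y,t$,
$$\|\partial^\gamma(U^\varepsilon-U^\varepsilon_{\rm app})(t)\|_{L^\infty(\mathbb R^2)}\le C_\gamma\,\varepsilon^2, \tag{1.4}$$
$$\|\partial^\gamma(U^\varepsilon-U^\varepsilon_{\rm app})(t)\|_{L^2(\mathbb R^2)}\le C_\gamma\big(\varepsilon^{1/2}+\varepsilon^3|t|\big). \tag{1.5}$$
The modulated wave has $L^2$ norm of order one. Its relative error therefore tends to zero whenever $|t|=o(\varepsilon^{-3})$.

Section 2 solves (1.2)–(1.3) by the spectral transform. Section 3 constructs $U^\varepsilon$, proves (1.4)–(1.5) and justifies the expansion to all orders. Section 4 shows that the powers of $\varepsilon$ are optimal and that the initial data must be prepared. Section 5 lists what remains open.

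## 2 The spectral transform of the matrix system

The methods of this section are classical. The dressing construction is due to Zakharov and Shabat [10]; see also [11] and, for matrices, [12]. The scalar scattering theory is due to Nizhnik [13] and Fokas and Sung [14]. We give proofs in the matrix form needed later.

**Lemma 2.1.** *With $\Delta=\partial_u^2+\partial_v^2$, system (1.2) is equivalent to the noncommutative DS-I system (cf. [15])*
$$\begin{gathered}
i\Psi_\tau-6\Delta\Psi+A\Psi+\Psi B=0,\qquad i\Phi_\tau+6\Delta\Phi-B\Phi-\Phi A=0,\\
A_v=(\Psi\Phi)_u,\qquad B_u=(\Phi\Psi)_v .
\end{gathered}\tag{2.1}$$

*Proof.* We have $\partial_\xi=\partial_u+\partial_v$ and $\partial_\eta-\lambda\partial_\xi=\sqrt3(\partial_v-\partial_u)$. Hence $L=-6\Delta$, and the first two equations agree. The fourth equation of (1.2) reads $(A+\Phi\Psi)_v=(B+\Psi\Phi)_u$. Given this, the third reads
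$$(A+\Phi\Psi)_v+(B+\Psi\Phi)_u=2(\Psi\Phi)_u+2(\Phi\Psi)_v. \qquad\square$$

We work with operators on vector-valued $L^2(\mathbb R_s)$ and identify them with their kernels. Put $\partial=\partial_s$ and $D=-i\partial$, and let $P$ be multiplication by the indicator of $s<0$. If $F$ has a Schwartz kernel and $\|F\|<1$, the Marchenko equation $K+F+KPF=0$ has the Schwartz solution
$$K=-F(I+PF)^{-1}=-F+FZF,\qquad Z=P(I+FP)^{-1}=PZP. \tag{2.2}$$
If $F$ is self-adjoint, so is $K$. Write $K^{ij}=\partial_s^i(-\partial_{s'})^jK(0,0)$.

**Lemma 2.2.** *If $F$ depends on a parameter and $\dot F=[C\partial^n,F]$ for a constant matrix $C$, then*
$$\dot K^{ij}=CK^{i+n,j}-K^{i,j+n}C+\sum_{m=0}^{n-1}K^{im}CK^{n-1-m,j}. \tag{2.3}$$

*Proof.* Let $M=C\partial^n$. Differentiating the Marchenko equation gives
$$(\dot K-[M,K])(I+PF)=(KM)PF-KP(MF).$$
Integration by parts on the half-line shows that the right side has kernel
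$$-\sum_{m=0}^{n-1}(K\partial^m)(s,0)\,C\,(\partial^{n-1-m}F)(0,s').$$
Multiply on the right by $(I+PF)^{-1}$ and use (2.2). $\square$

For $2N\times2N$ matrices we label the blocks by $\pm$. Put $E_+=\operatorname{diag}(I,0)$, $E_-=\operatorname{diag}(0,I)$ and $\sigma_3=E_+-E_-$.

**Lemma 2.3.** *(i) Let $F$ be $N\times N$, with $F_x=[\partial,F]$, $F_y=i\sqrt3[\partial^2,F]$ and $F_t=-4[\partial^3,F]$. Put $\kappa=K(0,0)$. Then $U=2\kappa_x$, $W=2\kappa_y$ solve (1.1).*

*(ii) Let $\mathcal F$ be $2N\times2N$, with $\mathcal F_u=[E_+\partial,\mathcal F]$, $\mathcal F_v=[E_-\partial,\mathcal F]$ and $\mathcal F_\tau=-6i[\sigma_3\partial^2,\mathcal F]$. Let $\mathcal K$ solve its Marchenko equation, and write*
$$Q=\mathcal K(0,0)=\begin{pmatrix}\alpha&q\\ r&\beta\end{pmatrix}.$$
*Then $\alpha_v=qr$, $\beta_u=rq$, and (2.1) is solved by*
$$\Psi=2\sqrt3\,iq,\qquad \Phi=-2\sqrt3\,ir,\qquad A=12\alpha_u,\qquad B=12\beta_v. \tag{2.4}$$

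*Proof.* (i) Let a subscript $n$ denote the derivative along $[\partial^n,\cdot]$, and put $S=K^{10}+K^{01}$. Substitution of (2.3) verifies
$$\kappa_2=S_1+[\kappa,\kappa_1],\qquad 4\kappa_3=\kappa_{111}+3S_2-6\kappa_1^2+3[\kappa,\kappa_2].$$
Eliminating $S$ gives
$$4\kappa_{13}=\kappa_{1111}+3\kappa_{22}-6(\kappa_1^2)_1+6[\kappa_1,\kappa_2],$$
which is (1.1).

(ii) Put $X=\mathcal K^{10}$ and $Y=\mathcal K^{01}$. From (2.3) we get $\alpha_v=qr$, $\beta_u=rq$ and
$$\begin{aligned}
\alpha_u&=X_{++}-Y_{++}+\alpha^2, & q_u&=X_{+-}+\alpha q, & \partial_uX_{+-}&=\mathcal K^{20}_{+-}+X_{++}q,\\
\beta_v&=X_{--}-Y_{--}+\beta^2, & q_v&=-Y_{+-}+q\beta, & \partial_vY_{+-}&=-\mathcal K^{02}_{+-}+qY_{--},
\end{aligned}$$
$$\tfrac i6q_\tau=\mathcal K^{20}_{+-}+\mathcal K^{02}_{+-}+\alpha X_{+-}-qX_{--}+Y_{++}q-Y_{+-}\beta .$$
Hence $\Delta q-\frac i6q_\tau=2\alpha_uq+2q\beta_v$. The equation for $r$ follows by exchanging $+$ with $-$, $u$ with $v$, and $\tau$ with $-\tau$. $\square$

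**Proposition 2.1.** *For admissible data, (1.2)–(1.3) has a unique solution with $\Psi,\Phi\in C^1(\mathbb R;\mathcal S)$. It is given by (2.4) with*
$$\mathcal F=T\mathcal F_0T^*,\qquad T=\operatorname{diag}\big(e^{i(uD+6\tau D^2)},e^{i(vD-6\tau D^2)}\big),\qquad \mathcal F_0=\begin{pmatrix}0&G_0\\H_0&0\end{pmatrix}. \tag{2.5}$$
*Here $\mathcal F_0$ has a Schwartz kernel and $\|\mathcal F_0\|<1$. It is self-adjoint in the Hermitian case.*

*Proof. Direct problem.* For Schwartz $q,r$ consider
$$\partial_v\psi_+=q\psi_-,\qquad \partial_u\psi_-=r\psi_+. \tag{2.6}$$
A Goursat problem for (2.6), posed at any corner at infinity with bounded continuous data, has a unique bounded solution. Indeed, the terms of its Neumann series are ordered integrals of size at most $C^{n+1}/(n!)^2$.

For $h\in\mathcal S$ let $\psi^h$ be the solution with $\psi_+(u,+\infty)=0$ and $\psi_-(-\infty,v)=h(v)$. Then $\psi^h_+(\cdot,-\infty)=Gh$, where
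$$G(u,v)=\sum_{n\ge0}(-1)^{n+1}\int q(u,v_1)r(u_1,v_1)q(u_1,v_2)\cdots r(u_n,v_n)q(u_n,v).$$
The integral is over $u>u_1>\dots>u_n$ and $v_1<\dots<v_n<v$. Define $H(v,u)$ by exchanging $(u,q,+)$ with $(v,r,-)$.

In the variables $u_j-u$ and $v_j-v$, derivatives fall only on the factors. Each derivative of $q$ or $r$ is bounded by $C_k(1+|u|)^{-k}(1+|v|)^{-k}$ for every $k$. So the series converge in $\mathcal S$.

If $\|q\|_2,\|r\|_2\le\frac12$, the Hilbert–Schmidt norms of $G$ and $H$ are at most $\sum_n2^{-2n-1}=\frac23$.

If $r=q^*$, the series give $H=G^*$. Also $\partial_v|\psi_+|^2=\partial_u|\psi_-|^2$, so
$$\|h\|^2-\|Gh\|^2=\|\psi^h_-(+\infty,\cdot)\|^2 .$$
If the right side vanishes, uniqueness at the corner $(+\infty,+\infty)$ gives $h=0$. The norm of the compact operator $G$ is attained at a Schwartz function, so $\|G\|<1$.

*Inverse problem.* Suppose $\|G\|,\|H\|<1$. Fix $(u,v)$ and let $\mathcal F$ have the off-diagonal blocks $G(u+s,v+s')$ and $H(v+s,u+s')$. Consider the solution of (2.6) with data $f_+$ at $v=-\infty$ and $f_-$ at $u=-\infty$. Its Neumann series gives
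$$\psi(u,v)=\check f(0)+\int_{-\infty}^0R(s)\check f(s)\,ds,\qquad \check f(s)=\big(f_+(u+s),f_-(v+s)\big).$$
Here $R$ is continuous and rapidly decreasing, with $R_{+-}(0)=q(u,v)$ and $R_{-+}(0)=r(u,v)$.

Take $h\in C_c^\infty(-\infty,v)$. By uniqueness $\psi^h(u,v)=0$. For this solution $\check f=(I+\mathcal F)g$, where $g=(0,h(v+\cdot))$. Thus
$$\big[\mathcal F(0,\cdot)+R(I+P\mathcal F)\big]g=0 .$$
The exchanged argument gives the same identity for the other component. Hence $R=\mathcal K(0,\cdot)$ on $s<0$, and the Marchenko equation recovers $q$ and $r$.

*Existence.* Let $G_0,H_0$ come from the initial data, and use (2.5). The norm of $\mathcal F$ is constant, so Lemma 2.3 applies globally. By (2.2),
$$q=-\mathcal F_{+-}(0,0)+\mathcal F_{+-}(0,\cdot)Z_{-+}\mathcal F_{+-}(\cdot,0),\qquad \alpha=\mathcal F_{+-}(0,\cdot)Z_{--}\mathcal F_{-+}(\cdot,0).$$
All derivatives of $Z$ are bounded, so $q$ is Schwartz in $(u,v)$ and smooth in $\tau$. Since $Z=PZP$, we also have $\alpha_u\to0$ as $v\to-\infty$. The same argument applies to $r$ and $\beta_v$.

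*Uniqueness.* Take any solution in the stated class, and for $\psi=\psi^h$ put
$$\begin{aligned}
\tilde\psi_+&=\tfrac i6\partial_\tau\psi_+-\partial_u^2\psi_++\tfrac16A\psi_++q\partial_v\psi_--q_v\psi_-,\\
\tilde\psi_-&=\tfrac i6\partial_\tau\psi_-+\partial_v^2\psi_--\tfrac16B\psi_--r\partial_u\psi_++r_u\psi_+ .
\end{aligned}$$
By (2.1), $\tilde\psi$ solves (2.6). By (1.3) its Goursat data are $0$ and $h''$, so $\tilde\psi=\psi^{h''}$. Letting $v\to-\infty$ gives $iG_\tau=6\Delta G$, and similarly $iH_\tau=-6\Delta H$. The scattering data therefore evolve as in (2.5), and they determine $q$ and $r$. $\square$

## 3 The reduction method for the Marchenko equation

Put $k_\pm=-\lambda/(2\sqrt3)\pm\frac12$ and $\theta(k)=kx-\sqrt3k^2y+4k^3t$. Then, exactly,
$$\theta(k_+)-\theta(k_-)=z,\qquad \theta(k_\pm+\varepsilon p)=\theta(k_\pm)+\varphi_\pm(p), \tag{3.1}$$
where
$$\varphi_+=up+a_+p^2+4\varepsilon\tau p^3,\qquad \varphi_-=vp+a_-p^2+4\varepsilon\tau p^3,\qquad a_\pm=\pm6\tau+\tfrac\varepsilon2(u-v).$$
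Fix $\chi\in C_c^\infty(-\frac18,\frac18)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define
$$\mathcal F^\varepsilon=T^\varepsilon\mathcal F_0(T^\varepsilon)^*,\qquad T^\varepsilon=\chi(\varepsilon D)\operatorname{diag}\big(e^{i\varphi_+(D)},e^{i\varphi_-(D)}\big).$$
Let $\mathcal K^\varepsilon$, $Q^\varepsilon$, $q^\varepsilon$, $r^\varepsilon$ be obtained from $\mathcal F^\varepsilon$ as in Lemma 2.3. At fixed $(u,v,\tau)$ they are smooth in $\varepsilon\in[0,1]$. At $\varepsilon=0$ they are the objects of Proposition 2.1.

Let $\mathcal H_\varepsilon$ be the space of $f=(f_+,f_-)\in L^2$ with spectrum in $|\varepsilon p|\le\frac18$. The map
$$(Jf)(s)=\varepsilon^{1/2}\sum_\pm e^{i\theta(k_\pm)+ik_\pm s}f_\pm(\varepsilon s)$$
is an isometry on $\mathcal H_\varepsilon$, since its two terms have disjoint spectra. We extend it by zero to $\mathcal H_\varepsilon^\perp$.

Choose $\varrho\in\mathcal S$ with $\int\varrho(s)e^{iks}ds=1/(i(1+k))$ for $|k|\le\frac14$, and put
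$$\mathcal E(s)=\begin{pmatrix}0&e^{-iz}\,\overline{\varrho(s/\varepsilon)}\\ e^{iz}\varrho(s/\varepsilon)&0\end{pmatrix},\qquad \Sigma(M)=M_{++}+M_{--}+M_{+-}e^{iz}+M_{-+}e^{-iz}.$$

**Lemma 3.1.** *For $0<\varepsilon\le1$, the operator $F^\varepsilon=J\mathcal F^\varepsilon J^*$ gives, through Lemma 2.3(i), a smooth global solution $U^\varepsilon=2\kappa^\varepsilon_x$, $W^\varepsilon=2\kappa^\varepsilon_y$ of (1.1). Put*
$$\tilde P=J^*PJ,\qquad \tilde{\mathcal K}=-\mathcal F^\varepsilon(I+\tilde P\mathcal F^\varepsilon)^{-1}.$$
*Then $\tilde{\mathcal K}=\mathcal K^\varepsilon+\mathcal K^\varepsilon\mathcal E\tilde{\mathcal K}$, and*
$$\kappa^\varepsilon=\varepsilon\,\Sigma(Q^\varepsilon+\mathcal R),\qquad \mathcal R=\varepsilon\int\mathcal K^\varepsilon(0,\varepsilon s)\,\mathcal E(\varepsilon s)\,\tilde{\mathcal K}(\varepsilon s,0)\,ds. \tag{3.2}$$

*Proof.* By (3.1), $F^\varepsilon=e^{i\theta(D)}F^\varepsilon|_{x=y=t=0}\,e^{-i\theta(D)}$. Also $\|F^\varepsilon\|\le\|\mathcal F_0\|<1$. So Lemma 2.3(i) applies. Its Marchenko solution is $J\tilde{\mathcal K}J^*$, whose kernel at the origin is $\varepsilon\Sigma(\tilde{\mathcal K}(0,0))$.

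For $f,g\in\mathcal H_\varepsilon$,
$$\langle g,\tilde Pf\rangle=\langle g,Pf\rangle+\int_{-\infty}^0\big(e^{i(z+s/\varepsilon)}g_-^*f_++e^{-i(z+s/\varepsilon)}g_+^*f_-\big)\,ds .$$
The products have spectrum in $|\varepsilon p|\le\frac14$. For such a function $b$, the Fourier transform and the choice of $\varrho$ give
$$\int_{-\infty}^0e^{is/\varepsilon}b(s)\,ds=\int\varrho(s/\varepsilon)b(s)\,ds .$$
So $\tilde P$ and $P+\mathcal E$ define the same form on $\mathcal H_\varepsilon$. Both $\mathcal K^\varepsilon$ and $\tilde{\mathcal K}$ map into $\mathcal H_\varepsilon$ and vanish on its orthogonal complement. The resolvent identity $\tilde{\mathcal K}-\mathcal K^\varepsilon=\mathcal K^\varepsilon(\tilde P-P)\tilde{\mathcal K}$ completes the proof. $\square$

We now regard $z,u,v,\tau$ as independent variables, and $\partial^\gamma$ denotes any derivative in them. Constants are independent of these variables and of $\varepsilon\in(0,1]$. Put $\langle\tau\rangle=1+|\tau|$ and $w=\langle\tau\rangle+|u|+|v|$.

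Call a kernel $\mathcal F_j$ *elementary* if its diagonal blocks vanish and its other blocks are
$$G_j=e^{i\varphi_+(D)}\Gamma e^{-i\varphi_-(D)},\qquad H_j=e^{i\varphi_-(D)}\Gamma'e^{-i\varphi_+(D)}.$$
Here $\Gamma,\Gamma'$ are independent of $z,u,v,\tau$, are bounded in $\mathcal S$ uniformly in $\varepsilon$, and have spectrum in $|\varepsilon p|\le\frac18$ in each variable.

All derivatives $\partial^\gamma\mathcal F^\varepsilon$ are elementary. Moreover $\|\tilde P\|\le1$, and $\tilde P$ is a trigonometric polynomial in $z$ which does not depend on $u,v,\tau$. Formula (2.2) and its analogue for $\tilde P$ therefore show that
$$\partial^\gamma\mathcal K^\varepsilon\text{ and }\partial^\gamma\tilde{\mathcal K}\text{ are finite sums of terms }\mathcal F_1\text{ and }\mathcal F_2Z\mathcal F_3, \tag{3.3}$$
where the $\mathcal F_j$ are elementary and $Z$ now denotes any operator with $\|Z\|\le C$. Since $\partial_\varepsilon\varphi_\pm=\frac12(u-v)p^2+4\tau p^3$, the kernel $\partial_\varepsilon\partial^\gamma\mathcal K^\varepsilon$ is a sum of such terms with coefficients $O(w)$.

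**Lemma 3.2.** *The kernels in (3.3) are uniformly bounded. Furthermore*
$$|\partial^\gamma q^\varepsilon|+|\partial^\gamma r^\varepsilon|\le C\langle\tau\rangle^2w^{-3},\qquad |\partial^\gamma(q^\varepsilon-q)|+|\partial^\gamma(r^\varepsilon-r)|\le C\varepsilon\langle\tau\rangle^2w^{-2}. \tag{3.4}$$

*Proof.* Let $\mathcal X$ be the Hilbert space of functions supported in $|\varepsilon p|\le\frac18$, with squared norm $\sum_{j\le4}\|(1+p^2)^4g^{(j)}\|_2^2$. Let $m_\pm$ be the norm of the functional $g\mapsto\int e^{i\varphi_\pm}g\,dp$ on $\mathcal X$. Clearly $m_\pm\le C$. We claim that
$$m_+m_-\le C\langle\tau\rangle^2w^{-3}. \tag{3.5}$$

Suppose first that $\varepsilon|u-v|\le6|\tau|$. Then $3|\tau|\le|a_\pm|\le9|\tau|$, and $|\varphi_\pm''|\ge3|\tau|$ on the support. Van der Corput's lemma [16] gives
$$\Big|\int e^{i\varphi_\pm}g\Big|\le C\langle\tau\rangle^{-1/2}\big(\|g\|_1+\|g'\|_1\big).$$
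We also have
$$u\int e^{i\varphi_+}g=\int e^{i\varphi_+}\big(ig'-(\varphi_+'-u)g\big),$$
and $\varphi_+'-u$ is a polynomial with coefficients $O(|\tau|)$. Using this three times gives
$$m_+\le C\langle\tau\rangle^{-1/2}\big(1+|u|/\langle\tau\rangle\big)^{-3}.$$
The same holds for $m_-$ with $v$, and (3.5) follows.

Suppose next that $\varepsilon|u-v|>6|\tau|$. By symmetry assume $|u|\ge|v|$. Then $|a_+|\le3\varepsilon|u|$ and $|\tau|\le\varepsilon|u|/3$. On the support,
$$|\varphi_+'|\ge\big(1-\tfrac34-\tfrac1{16}\big)|u|,\qquad |\varphi_+''|+|\varphi_+'''|\le C|u| .$$
Three integrations by parts give $m_+\le C(1+|u|)^{-3}\le Cw^{-3}$. This proves (3.5).

The Fourier transform of $\Gamma$ is bounded in the Hilbert tensor product $\mathcal X\otimes\mathcal X$. Hence
$$\|G_j(0,\cdot)\|\le Cm_+,\qquad \|G_j(\cdot,0)\|\le Cm_-,\qquad |G_j(s,s')|\le C\langle s\rangle^4\langle s'\rangle^4m_+m_-, \tag{3.6}$$
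and likewise for $H_j$ with the signs exchanged.

Since $\Gamma$ and $\Gamma'$ are bounded in $\mathcal S$, the quantities $|\mathcal F_j(s,s')|$, $\|\mathcal F_j(s,\cdot)\|$ and $\|\mathcal F_j(\cdot,s)\|$ are also bounded uniformly in $s,s'$. This gives the first assertion.

The $+-$ block of $\mathcal F_2Z\mathcal F_3$ at the origin is $G_2(0,\cdot)Z_{-+}G_3(\cdot,0)=O(m_+m_-)$. Thus $\partial^\gamma q^\varepsilon=O(m_+m_-)$ and $\partial_\varepsilon\partial^\gamma q^\varepsilon=O(wm_+m_-)$, and the same holds for $r^\varepsilon$. Apply (3.5) and integrate in $\varepsilon$. $\square$

**Lemma 3.3.** *At fixed $\tau$, with norms in $L^2(du\,dv)$,*
$$\big\|\sup_z|\partial^\gamma\mathcal R|\big\|_2\le C\varepsilon^{1/2},\qquad \|\partial^\gamma\partial_\xi Q^\varepsilon\|_2\le C\varepsilon^{-1/2}.$$

*Proof.* We have $du\,dv=2\varepsilon^{-1}du\,da_+=2\varepsilon^{-1}dv\,da_-$. Remove from $G_j(s,\cdot)$ the unitary factor $e^{-i\varphi_-(D)}$, which acts in the second variable. What remains is an $L^2$-valued solution of the free Schrödinger equation, at position $u+s$ and time $a_+$. Its initial value is bounded in $H^1$, because the factor $e^{4i\varepsilon\tau D^3}$ preserves that norm.

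The Strichartz estimate $\|e^{iaD^2}f\|_{L^6(\mathbb R^2)}\le C\|f\|_2$ (see [16]) extends to Hilbert-valued $f$ by Minkowski's inequality. Interpolate it with the $L^\infty$ bound, and treat the other rows and columns in the same way. We find that $\|\mathcal F_j(s,\cdot)\|$ and $\|\mathcal F_j(\cdot,s)\|$ have norm $O(\varepsilon^{-1/8})$ in $L^8(du\,dv)$, uniformly in $s$.

By (3.5), $m_+m_-$ is bounded in $L^4$. So (3.3) and (3.6) give
$$\big\|\,|\partial^\gamma\mathcal K^\varepsilon(s,s')|+\sup_z|\partial^\gamma\tilde{\mathcal K}(s,s')|\,\big\|_4\le C\varepsilon^{-1/4}\langle s\rangle^4\langle s'\rangle^4. \tag{3.7}$$
Hölder's inequality in (3.2) now proves the bound for $\mathcal R$.

The off-diagonal blocks of $\partial^\gamma\partial_\xi Q^\varepsilon$ are bounded in $L^2$ by (3.4). For the diagonal blocks, note that $\partial_\xi\mathcal F^\varepsilon=[\partial,\mathcal F^\varepsilon]$. Lemma 2.2 gives
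$$\partial_\xi Q^\varepsilon=(\partial_s+\partial_{s'})\mathcal K^\varepsilon(0,0)+(Q^\varepsilon)^2 .$$
The square and its derivatives are controlled by (3.7). By (3.3) and symmetry, it remains to bound
$$(\partial_s+\partial_{s'})\big[G_2(s,\cdot)Z_{--}H_3(\cdot,s')\big]_{s=s'=0}.$$

Each entry of this matrix equals $\operatorname{Tr}(Z_{--}Y)$ for an operator $Y$ of rank at most two. It is therefore at most $C\|Y\|_{HS}$. After removing the unitary factors $e^{\pm i\varphi_-(D)}$, the operator $Y$ becomes $\partial_u(f\otimes\bar g)$, with the derivative taken at fixed $a_+$. Here
$$f=\int e^{i(up+a_+p^2)}\hat f(p)\,dp$$
and $g$ are $L^2$-valued free Schrödinger solutions, bounded in $H^1$.

The map $(p,p')\mapsto(p-p',p^2-p'^2)$ is injective off the diagonal and has Jacobian $2|p-p'|$. Plancherel's theorem gives the identity of Ozawa and Tsutsumi [17]:
$$\iint\|Y\|_{HS}^2\,du\,da_+=2\pi^2\iint|p-p'|\,\|\hat f(p)\|^2\|\hat g(p')\|^2\,dp\,dp'\le C .$$
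The factor $2\varepsilon^{-1}$ in the measure yields the stated bound. $\square$

**Proposition 3.1.** *For admissible data and $0<\varepsilon\le1$, the solution of Lemma 3.1 satisfies (1.4) and (1.5) for all $t\in\mathbb R$. In the Hermitian case, $U^\varepsilon$ and $W^\varepsilon$ are Hermitian.*

*Proof.* Since $\partial_x=\partial_z+\varepsilon\partial_\xi$, formulas (2.4) and (3.2) give
$$U^\varepsilon-U^\varepsilon_{\rm app}=2i\varepsilon\big[(q^\varepsilon-q)e^{iz}-(r^\varepsilon-r)e^{-iz}\big]+2\varepsilon^2\Sigma(\partial_\xi Q^\varepsilon)+2\varepsilon(\partial_z+\varepsilon\partial_\xi)\Sigma(\mathcal R). \tag{3.8}$$
Derivatives in $x,y,t$ are combinations, with bounded constant coefficients, of derivatives in $z,u,v,\tau$. By Lemma 3.2, $\partial^\gamma Q^\varepsilon=O(1)$ and $\partial^\gamma\mathcal R=O(\varepsilon)$. Together with (3.4), this makes each term of (3.8) and its derivatives $O(\varepsilon^2)$, which is (1.4).

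At fixed $t$ we have $dx\,dy=\varepsilon^{-2}du\,dv/(2\sqrt3)$, and $\|\langle\tau\rangle^2w^{-2}\|_{L^2(du\,dv)}\le C\langle\tau\rangle$. The first term of (3.8) thus has norm $O(\varepsilon\langle\tau\rangle)=O(\varepsilon+\varepsilon^3|t|)$ in $L^2(dx\,dy)$. By Lemma 3.3 the other two have norm $O(\varepsilon^{1/2})$. This proves (1.5).

Finally, $F^\varepsilon$ is self-adjoint when $\mathcal F_0$ is. $\square$

Only the first term of (3.8) contributes the growth in $t$. If $q,r$ are replaced in $U^\varepsilon_{\rm app}$ by the corrected envelopes $q^\varepsilon,r^\varepsilon$, the Sobolev error is $O(\varepsilon^{1/2})$ for all times.

**Proposition 3.2.** *For every $n\ge1$,*
$$U^\varepsilon=\sum_{j=1}^n\varepsilon^jU_j(z,u,v,\tau)+O(\varepsilon^{n+1}w^n),$$
*and likewise for $W^\varepsilon$. The coefficients $U_j,W_j$ are trigonometric polynomials in $z$ of degree at most $j$. The means of $U_2$ and $W_2$ are $\Lambda/\sqrt3$ and $\Omega/\sqrt3$. The coefficient of $e^{2iz}$ in $U_2$ is $-\Psi^2/3$.*

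*Proof.* Iterating Lemma 3.1 gives
$$\tilde{\mathcal K}=\sum_{m<n}(\mathcal K^\varepsilon\mathcal E)^m\mathcal K^\varepsilon+(\mathcal K^\varepsilon\mathcal E)^n\tilde{\mathcal K}.$$
The last kernel is $O(\varepsilon^n)$ with all its derivatives $\partial^\gamma$.

Rescale the integration variables as in (3.2), and note that $\mathcal E(\varepsilon s)$ does not depend on $\varepsilon$. The $m$-th term at the origin becomes $\varepsilon^m$ times a smooth function of $\varepsilon\in[0,1]$, whose $j$-th $\varepsilon$-derivative is $O(w^j)$. After applying $\Sigma$, it has degree at most $m+1$ in $z$. Taylor's formula gives the expansion.

The means of $U_2$ and $W_2$ are $2\partial_\xi(\alpha+\beta)$ and $2\partial_\eta(\alpha+\beta)$. By Lemma 2.3(ii) and the definitions of $A$ and $B$, these equal $\Lambda/\sqrt3$ and $\Omega/\sqrt3$.

Since $\int\varrho=-i$, the leading $e^{2iz}$ term of $\Sigma(\mathcal R)$ is $-i\varepsilon q^2e^{2iz}$. It contributes $4q^2=-\Psi^2/3$ to $U_2$. $\square$

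These are the mean fields and the second harmonic found formally in [1].

## 4 Optimality of the estimates

The following lower bounds apply to every solution of (1.1), not only to those constructed above.

**Proposition 4.1.** *Let $\Phi_0=\Psi_0^*\ne0$ and $\tau_0>0$. There is $c>0$ such that, for small $\varepsilon$, every smooth solution of (1.1) on $0\le t\le\tau_0\varepsilon^{-2}$ satisfies*
$$\sup_t\|U-U^\varepsilon_{\rm app}\|_{L^\infty}\ge c\,\varepsilon^2,\qquad \sup_t\|U-U^\varepsilon_{\rm app}\|_{L^2}\ge c\,\varepsilon^{1/2}.$$

*Proof.* The trace of (1.1) gives
$$\mathcal L\operatorname{tr}U=3\partial_x^2\operatorname{tr}U^2,\qquad \mathcal L=\partial_x\partial_t+\partial_x^4-\partial_y^2 .$$
We test this against $f=g(u,a_+)\vartheta(\tau)$, where $g\in C_c^\infty(\mathbb R^2)$ and $\vartheta\in C_c^\infty(0,\tau_0)$. In the original variables,
$$u=\varepsilon(x-2\sqrt3k_+y+12k_+^2t),\qquad a_+=\varepsilon^2(12k_+t-\sqrt3y).$$
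Hence
$$\mathcal Lf=\varepsilon^3g_u\vartheta'+\varepsilon^4(g_{uuuu}-3g_{aa})\vartheta .$$

At each time, $f$ is supported in a parallelogram $S_t$ of area $C\varepsilon^{-3}$. Put $\delta=\sup_t\|U-U^\varepsilon_{\rm app}\|_{L^2(S_t)}$. Integration by parts in $x$ shows that $\int\operatorname{tr}U^\varepsilon_{\rm app}\,\mathcal Lf\to0$. By the Cauchy–Schwarz inequality,
$$\Big|\int\operatorname{tr}U\,\mathcal Lf\Big|\le C\varepsilon^{-1/2}\delta+o(1).$$
On the other side, the second harmonics average out and $a_+\to6\tau$ at fixed $u,v$. So
$$3\int f_{xx}\operatorname{tr}U^2=\frac1{\sqrt3}\int|\Psi|^2g_{uu}(u,6\tau)\vartheta(\tau)\,du\,dv\,d\tau+O(\delta+\delta^2)+o(1).$$

For $\tau$ near $0$, $\int|\Psi|^2dv$ is a nonzero Schwartz function of $u$. Its second derivative is therefore not identically zero, and we can choose $g,\vartheta$ so that the last integral is nonzero. It follows that $\delta\ge c\,\varepsilon^{1/2}$. The $L^\infty$ bound follows because $\delta\le C\varepsilon^{-3/2}\sup|U-U^\varepsilon_{\rm app}|$. $\square$

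The test function shows where the exponent $\frac12$ comes from. It detects a long wave of height $\varepsilon^2$, width $\varepsilon^{-1}$ and length $\varepsilon^{-2}$ along a characteristic. Waves of this size also affect the envelope at leading order, as the next result shows.

**Proposition 4.2.** *There are two families of Hermitian solutions of (1.1) with the following properties. At $t=0$, both differ from the same modulated wave by $O(\varepsilon^2)$ in every $C^k$ and by $O(\varepsilon^{1/2})$ in every $H^k$. At $t=\tau\varepsilon^{-2}$, for each small fixed $\tau>0$, they differ from each other by at least $c\varepsilon$ in $L^\infty$ and at least $c$ in $L^2$.*

*Proof.* Take $\Psi_0=\Phi_0=e^{-u^2-v^2}I$. Equation (1.1) is invariant under $(U,W)(x,y,t)\mapsto(U,W)(-x,-y,-t)^T$. The image of $U^\varepsilon$ satisfies (1.4)–(1.5) with the envelope $\check\Psi=\Phi(-u,-v,-\tau)^T$, which also starts from $\Psi_0$. From (2.1) and (1.3),
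$$i\partial_\tau(\Psi-\check\Psi)\big|_{\tau=0}=2\sqrt{2\pi}\,\big(ue^{-2u^2}+ve^{-2v^2}\big)\Psi_0\not\equiv0 .$$
The envelopes therefore differ for small $\tau>0$, and (1.4)–(1.5) give the claim. $\square$

So initial closeness at the rates (1.4)–(1.5) does not determine the envelope, and some preparation of the data is necessary. Koch and Tzvetkov [18] used a related interaction between high and low frequencies to show that the scalar KP-I flow is not uniformly continuous.

## 5 Conclusion

The reduction of [1] from the matrix KP equation to a matrix DS system is now a theorem, for every matrix size and for Hermitian data with envelopes of any size. Each such Schwartz solution of (1.2)–(1.3) is followed for all times by an exact solution of (1.1). The rates in $\varepsilon$ are optimal, and the formal Fourier expansion is asymptotic to all orders. Section 3 also derives the spectral transform of the DS system from the KP Marchenko equation, a possibility raised in [1].

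Our solutions have prepared initial data. We have not treated the Cauchy problem whose datum is exactly $U^\varepsilon_{\rm app}|_{t=0}$. We have also not treated large non-Hermitian envelopes, the nonzero upstream fields that drive dromions, or the KP-II equation.
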